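\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbf W_F}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mh}{\mathbb}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Tr}{\mathrm{Trans}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\st}{\mathrm{st}}
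\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Stability and endoscopy for principal series L-packets]{Stability and endoscopy for
principal series L-packets\\ of quasi-split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld parametrized the irreducible principal series representations of a quasi-split
$p$-adic group by enhanced L-parameters, and asked whether the resulting L-packets are stable.
Over local fields of characteristic zero we prove that the character sum attached to a bounded
parameter is stable if and only if all its enhancements belong to the principal series. These
packets satisfy the endoscopic character identities for all endoscopic groups of full split
rank and all principal series parameters of such groups. For the remaining bounded principal
series parameters we construct a canonical stable character, and we measure the part of it
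that the parametrization misses. There is no condition on the residual characteristic, the
ramification or the type of the group.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field of characteristic zero, with Weil group $\W$. Let $G$
be a connected quasi-split reductive $F$-group, with a Borel subgroup $B=TU$ and a Whittaker
datum. We use the same letter for an $F$-group and its group of $F$-points. The main theorem
of \cite{Sol} is a canonical bijection
\[
\Phi_e(G,T)\longrightarrow \Irr(G,T) : (\phi,\rho)\mapsto \pi(\phi,\rho)
\]
from the enhanced L-parameters in the principal series to the irreducible principal series
representations, which satisfies Borel's desiderata. That theorem says nothing about stability
or endoscopy, the properties through which L-packets enter the trace formula. Stability is
posed as a problem in the introduction of \cite{Sol}. In this paper we solve that problem and
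we prove endoscopic character identities for the same bijection.

Let $\phi$ be a bounded principal series L-parameter, with component group $R_\phi$. We call
$\rho\in\Irr(R_\phi)$ \emph{principal} if $(\phi,\rho)\in\Phi_e(G,T)$, and we call $\phi$
\emph{purely principal} if every $\rho$ is principal. Thus $\phi$ is purely principal when
its expected L-packet lies in $\Irr(G,T)$. For $s\in R_\phi$ we put
\[
\Theta^\pr_{\phi,s}=\sum\nolimits_{\rho\text{ principal}}\tr\rho(s)\,\Theta_{\pi(\phi,\rho)},
\]
where $\Theta_\pi$ is the character of $\pi$.

\begin{thmintro}\label{thm:A} \textup{[see Theorem \ref{thm:4.3}]}\\
The virtual character $\Theta^\pr_{\phi,1}=\sum_\rho\dim(\rho)\,\Theta_{\pi(\phi,\rho)}$ is
stable if and only if $\phi$ is purely principal.
\end{thmintro}

For instance, let $G$ be split and simple of exceptional type and let $\phi$ be trivial on
$\W$. By \cite{Lus1}, $\phi$ is purely principal unless its unipotent class is $G_2(a_1)$,
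$F_4(a_3)$ or $E_8(a_7)$. So all the other such packets are stable, for every $p$.

A stable character exists even when $\phi$ is not purely principal. Let $J$ be the normalized
Jacquet functor from $G$ to $T$ and let $\langle\,,\rangle$ be the elliptic pairing.

\begin{thmintro}\label{thm:B} \textup{[see Section \ref{sec:3} and Theorem \ref{thm:4.2}]}\\
To every bounded principal series L-parameter $\phi$ one can attach a canonical stable
tempered virtual character $S\Theta_\phi$ with $J(S\Theta_\phi)=J(\Theta^\pr_{\phi,1})$. It
equals $\Theta^\pr_{\phi,1}$ if $\phi$ is purely principal. If $\phi$ is discrete, then
$S\Theta_\phi$ is the unique stable elliptic tempered virtual character with this Jacquet
module and with $\langle S\Theta_\phi,S\Theta_\phi\rangle=|R_\phi|$.
\end{thmintro}

\begin{thmintro}\label{thm:C} \textup{[see Theorem \ref{thm:4.2}]}\\
Let $\mf e=(H,\mc H,s)$ be an endoscopic datum such that $H$ and $G$ have the same $F$-split
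rank. Let $\phi'$ be a bounded principal series L-parameter for $\mf e$ and let $\phi$ be the
resulting parameter for $G$. Normalize the transfer with the Whittaker datum.
\enuma{
\item If $\phi$ is purely principal, then
\[
\Tr_{\mf e}(S\Theta_{\phi'})=\sum\nolimits_{\rho\in\Irr(R_\phi)}\tr\rho(s)\,
\Theta_{\pi(\phi,\rho)} .
\]
\item In general $E=\Tr_{\mf e}(S\Theta_{\phi'})-\Theta^\pr_{\phi,s}$ satisfies $J(E)=0$. If
$\phi$ is discrete, then $E$ is elliptic tempered and
$\langle E,E\rangle=\sum_{\rho\text{ not principal}}|\tr\rho(s)|^2$.
}
\end{thmintro}

The norm in (b) is exactly what the missing members of the L-packet should contribute. The
elements $s$ that occur in Theorem \ref{thm:C} fill a normal subgroup $R^\inn_\phi$ of
$R_\phi$. This is all of $R_\phi$ if $Z_{G^\vee}(\phi(\W))$ is connected, for example if $G$ is
split with connected centre and $\phi$ is unramified. That is the setting of Kazhdan and
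Lusztig \cite{KaLu}. When $R_\phi^\inn=R_\phi$, endoscopy determines the enhancement of
$\pi(\phi,\rho)$ (Corollary \ref{cor:4.4}). In that case this settles the question of
uniqueness raised at the end of \cite{Sol}.

The closest earlier results are the following.
\begin{itemize}
\item For quasi-split classical groups, stable packets with character identities were
obtained by twisted endoscopy \cite{Art3,Moe,Mok}.
\item M\oe glin and Waldspurger \cite{MW1} proved stability for the unipotent packets of
$SO_{2n+1}$, for large $p$. Takanashi \cite{Tak} proved the character identities for $G_2$.
For general groups, stability of the tempered packets is a hypothesis in the recent work
\cite{CiOk}.
\item Many supercuspidal packets have been treated by explicit character formulas, mostly for
large $p$ \cite{DeRe,FKS}.
\item Fu \cite{Fu} and Hansen \cite{Han} derived stability statements from the
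Fargues--Scholze parametrization. To deduce Theorem \ref{thm:A} from them, one would have to
know which supercuspidal representations lie in its fibres.
\item Two other problems from \cite{Sol}, on formal degrees and on coherent sheaves, are
addressed in \cite{Ric} and \cite{HSX}. We do not use those papers.
\end{itemize}

We now describe the proof. For a character $t$ of $T$, the multiplicity of $t$ in a Jacquet
module is a linear form on elliptic tempered characters. So it is represented by a vector
$v_t$. In Section \ref{sec:1} we express these multiplicities in terms of a character $b_t$ of
$R_\phi$, afforded by the homology of a variety of Borel subgroups. For discrete $\phi$ this
gives
\[
\langle v_t,v_{t'}\rangle=|R_\phi|^{-1}\sum\nolimits_{s\in R_\phi}b_t(s)\,b_{t'}(s).
\]
Arthur's orthogonal decomposition of the elliptic characters writes the left hand side as a sum
over endoscopic data. In Section \ref{sec:2} we show that the endoscopic components of $v_t$
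are stable projections of vectors of the same kind. In Section \ref{sec:3} we conclude by
induction that the proper endoscopic data account precisely for the terms with $s\neq1$. The
term $s=1$ is therefore the pairing of the stable projections. In Section \ref{sec:4} the
character identities follow by comparing norms. The induction needs Theorem \ref{thm:B},
because it passes through parameters that need not be purely principal.

Several ingredients are borrowed. Combining Arthur's decomposition with Jacquet modules is
M\oe glin's method for classical groups \cite{Moe}. The compatibility of transfer with Jacquet
functors is due to Hiraga \cite{Hir}. The view of endoscopic lifting as a Lefschetz formula on
the dual side goes back to \cite{ABV}. What we add is the recursion for the stable projections
of the $v_t$.

Our results fall short of the refined local Langlands conjecture for principal series
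parameters in three respects.
\begin{itemize}
\item Arthur's theorems require $\mathrm{char}\,F=0$, whereas \cite{Sol} covers all $F$.
\item We do not treat $s\notin R_\phi^\inn$. For such $s$, either $H$ has smaller split rank
than $G$ or $\phi'$ is not a principal series parameter. This does not affect Theorem
\ref{thm:A}.
\item For discrete $\phi$ with $R^\inn_\phi=R_\phi$, we attach a virtual character of norm one
to each non-principal enhancement. We do not prove that it is an irreducible character.
\end{itemize}

\section{Jacquet modules of tempered principal series representations}
\label{sec:1}

We follow the conventions of \cite{Sol}, and statement numbers refer to its arXiv version. Let
$q$ be the cardinality of the residue field and write $Z^\vee=Z(G^\vee)^{\W}$. For an
L-parameter $\phi:\W\times SL_2(\C)\to{}^LG$ we put
\[
Z(\phi)=Z_{G^\vee}(\phi),\qquad S_\phi=Z(\phi)/Z^\vee,\qquad R_\phi=\pi_0(S_\phi).
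\]
In this paper \emph{discrete} means bounded with $S_\phi$ finite. The infinitesimal parameter
of $\phi$ is
\[
\lambda=\lambda_\phi : w\mapsto\phi\big(w,\mathrm{diag}(\|w\|^{1/2},\|w\|^{-1/2})\big),
\]
and $Z(\lambda)$ is its centralizer in $G^\vee$. We say that $\phi$ is a principal series
parameter if $\lambda$ can be conjugated into ${}^LT$. The parameter of $t\in\Irr(T)$ is
denoted by $\hat t$. Brackets $[\,,]$ denote the inner product of class functions on a finite
group.

Let $J=J^G_{\overline B}$ be the normalized Jacquet functor for the Borel subgroup opposite to
$B$. Let $m_t(\Theta)$ be the multiplicity of $t\in\Irr(T)$ in $J(\Theta)$, for any complex
linear combination $\Theta$ of irreducible characters. The choice of $\overline B$ matches the
normalization in which a geometric Frobenius element corresponds to the inverse of a
uniformizer. With the other normalization one exchanges $B$ and $\overline B$ throughout.

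\subsection{Varieties of Borel subgroups} \

Let $\phi$ be bounded. We put
\[
C=Z_{G^\vee}(\phi(\W)),\qquad
y=\mathrm d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\qquad
\sigma=\tfrac{\log q}{2}\,\mathrm d\phi\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right).
\]
The polar decomposition recovers $\phi|_{\W}$ and $\sigma$ from $\lambda$. Hence
$Z(\lambda)=Z_C(\sigma)$ and $Z(\lambda)^\circ=Z_{C^\circ}(\sigma)$. By Malcev's theorem, two
homomorphisms $SL_2(\C)\to C^\circ$ with the same $\sigma$ are conjugate under
$Z(\lambda)^\circ$. It follows that
\begin{equation}\label{eq:1.1}
\lambda\text{ determines the bounded parameter }\phi\text{ up to conjugacy,}
\end{equation}
and that $Z(\lambda)=Z(\lambda)^\circ Z(\phi)$. By \cite[Lemmas 7.6--7.8]{Sol} and
\eqref{eq:1.1} we have:
\begin{equation}\label{eq:1.2}
\parbox{0.85\textwidth}{If $\pi$ is irreducible and tempered and $m_t(\Theta_\pi)\neq0$, then
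$\pi=\pi(\phi,\rho)$, where $\phi$ is the bounded parameter with $\lambda_\phi$ conjugate to
$\hat t$. It is square-integrable modulo the centre if and only if $\phi$ is discrete.}
\end{equation}

Let $\mc B$ be the flag variety of $C^\circ$, with fixed point varieties $\mc B^y$,
$\mc B^\sigma$ and $\mc B^{\sigma,y}$. They have no odd homology \cite{DLP}. Let $R^\inn_\phi$
be the image of $Z(\phi)\cap C^\circ$ in $R_\phi$. An irreducible representation of this normal
subgroup is of \emph{Springer type} if it occurs in $H_*(\mc B^y)$. Equivalently, it occurs in
$H_*(\mc B^{\sigma,y})$, or in the top homology of $\mc B^y$. For a principal series parameter,
$\rho$ is principal if and only if one, and then every, constituent of $\rho|_{R^\inn_\phi}$ is
of Springer type \cite[\S4]{Sol}. Characters of Springer type are real, since they factor
through a component group for the adjoint group of $C^\circ$.

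Let $X_\phi$ be the variety of Borel subgroups $B'\subset G^\vee$ that are normalized by
$\lambda(\W)$ and whose Lie algebra contains $y$. It is nonempty precisely for principal series
parameters. If $B'$ is normalized by $\lambda(\W)$, we conjugate it to $B^\vee$ and project
$\lambda$ from $B^\vee\rtimes\W$ to ${}^LT$. The resulting character of $T$ is the
\emph{weight} of $B'$. Let $X_{\phi,t}\subset X_\phi$ be the locus of weight $t$. We define
\[
b_t=b_t^\phi=\text{the character of }R_\phi\text{ on }H_*(X_{\phi,t},\C).
\]
It is real, and it is zero unless $\hat t$ is conjugate to $\lambda$.

\begin{lem}\label{lem:1.1}
Let $\phi$ be a bounded principal series parameter and let $\hat t$ be conjugate to $\lambda$.
There is a connected component $Y$ of $\mc B^\sigma$ such that
\[
X_{\phi,t}\cong Z(\phi)\times_{Z(\phi)\cap C^\circ Z^\vee}Y^y,\qquad\text{so that}\qquad
b_t=\Ind_{R^\inn_\phi}^{R_\phi}H_*(Y^y).
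\]
Every component $Y$ occurs for some $t$. All constituents of $b_t$ are principal.
\end{lem}
\begin{proof}
We may assume that $\lambda=\hat t$. Then $\phi(\W)\subset{}^LT$. The Zariski closures of the
images of $\lambda(\W)$ and $\phi(\W)$ in $\mathrm{Aut}(G^\vee)$ are reductive. Hence their
fixed points on the flag variety of $G^\vee$ are finite unions of closed orbits of
$Z(\lambda)^\circ$, respectively $C^\circ$. The map $B'\mapsto B'\cap C^\circ$ identifies each
of these $C^\circ$-orbits with $\mc B$. It identifies the $Z(\lambda)^\circ$-orbits inside it
with the components of $\mc B^\sigma$.

By reductivity, a conjugate of $\lambda$ that lies in $B^\vee\rtimes\W$ is conjugate to its
projection to ${}^LT$ by a unipotent element of $B^\vee$. So the Borel subgroups of weight $t$
form the single orbit $Z(\lambda)/(Z(\lambda)\cap B^\vee)$. The group $Z(\lambda)\cap B^\vee$
is the product of $T^{\vee,\W}$ and a connected unipotent group. Since $\W$ permutes a basis of
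the root lattice, $(T^\vee/Z(G^\vee))^{\W}$ is connected. Therefore
$T^{\vee,\W}=(T^{\vee,\W})^\circ Z^\vee$, and the orbit equals
$Z(\lambda)\times_{Z(\lambda)^\circ Z^\vee}Y$ for a component $Y$ of $\mc B^\sigma$. Now use
$Z(\lambda)=Z(\lambda)^\circ Z(\phi)$ and take the fixed points of $y$.
\end{proof}

The proof shows that $(T^{\vee,\W})^\circ$ is a maximal torus of $Z(\lambda)^\circ$, when
$\lambda(\W)\subset{}^LT$. So any torus $D\subset Z(\phi)$ can be conjugated into it. After a
further conjugation the centralizer of $D$ in ${}^LG$ is ${}^LM$, for a standard Levi subgroup
$M$, and $\phi$ is a principal series parameter for $M$. We call $M$ the Levi subgroup
\emph{cut out by} $D$.

\subsection{Weights of standard modules} \

Assume that $\lambda(\W)\subset{}^LT$ and put $u=\phi|_{\W}$. We recall how $\pi(\phi,\rho)$ is
constructed in \cite[\S6--7]{Sol}. One applies $\Hom_G(\Pi_{\mf s},-)$ and then two reduction
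steps \cite[Theorems 6.1 and 6.2]{Sol}. These lead to modules of an extended graded Hecke
algebra $\mh H=\mh H^\circ\rtimes\pi_0(C/Z^\vee)$, where $\mh H^\circ$ is the graded Hecke
algebra of $C^\circ$ with equal parameters. The outcome does not depend on the choice of the
inertial class for $T$ or of $u$ in its Weyl group orbit, see
\cite[proof of Theorem 7.1]{Sol} and \cite[Theorem 3.18]{AMS2}.

Let $V^\circ=H_*(\mc B^{\sigma,y})$ be the standard $\mh H^\circ\times R^\inn_\phi$-module,
with the Iwahori--Matsumoto twist used in \cite{Sol}. Its generalized weight spaces are the
$H_*(Y^y)$, for the components $Y$ of $\mc B^\sigma$. The weight of $H_*(Y^y)$ is the image of
$\sigma$ in the Cartan quotient of any Borel subalgebra in $Y$, see \cite{Lus2,EvMi}. The
standard $\mh H\times R_\phi$-module is $V=\Ind_{\mh H^\circ}^{\mh H}V^\circ$
\cite[Lemma 3.3]{AMS1}. We write
\[
V^\circ_{\tau}=\Hom_{R^\inn_\phi}(\tau,V^\circ),\qquad V_\rho=\Hom_{R_\phi}(\rho,V),
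\]
for $\tau$ of Springer type and $\rho$ principal. As $\phi$ is bounded, $y$ lies in the dense
$Z(\lambda)^\circ$-orbit of its $\sigma$-eigenspace. Hence these modules are irreducible and
pairwise inequivalent, see \cite[\S10]{Lus2} and \cite[Theorem 3.20]{AMS1}. The module $V_\rho$
corresponds to $\pi(\phi,\rho)$.

\begin{prop}\label{prop:1.2}
Let $\phi$ be a bounded principal series parameter.
\enuma{
\item $m_t(\Theta_{\pi(\phi,\rho)})=[\rho,b_t]$ for all $t\in\Irr(T)$ and all principal $\rho$.
Consequently $m_t(\Theta^\pr_{\phi,s})=b_t(s)$ for $s\in R_\phi$.
\item The $b_t$ span the same space as the characters $\Ind_{R^\inn_\phi}^{R_\phi}\tau$ with
$\tau$ of Springer type. For $s\in R^\inn_\phi$ this space contains
$f_s=\sum_{\rho\text{ principal}}\tr\rho(s)\tr\rho$.
}
\end{prop}
\begin{proof}
(a) By \eqref{eq:1.2} both sides vanish unless $\hat t$ is conjugate to $\lambda$. So we may
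assume that $\hat t=\lambda$, and we use the inertial class of $t$ to define $\Pi_{\mf s}$. By
second adjointness, $m_t(\Theta_\pi)$ is the dimension of the generalized $t$-weight space of
$\Hom_G(\Pi_{\mf s},\pi)$. The two reduction steps turn this into the generalized
$\sigma$-weight space of $V_\rho$. The generalized $\sigma$-weight space of $V$ is the homology
of
\[
\big\{g\in C/(C\cap B^\vee):\mathrm{Ad}(g^{-1})\sigma\in\sigma+[\mf b,\mf b],\
\mathrm{Ad}(g^{-1})y\in\mf b\big\},\qquad\mf b=\Lie(B^\vee).
\]
The first condition defines the $Z_C(\sigma)$-orbit of $B^\vee$, so this variety is
$X_{\phi,t}$. The second assertion holds because all constituents of $b_t$ are principal.

(b) By a theorem of Evens and Mirkovi\'c \cite[Theorem 5.5]{EvMi}, the weight multiplicity
functions of the irreducible $\mh H^\circ$-modules are linearly independent (see also
\cite{Mac}). Apply this to the $V^\circ_\tau$. The matrix $\big([\tau,H_*(Y^y)]\big)_{\tau,Y}$
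has linearly independent rows, so the $H_*(Y^y)$ span the same space as the $\tau$ of Springer
type. Now apply Lemma \ref{lem:1.1}. Finally
$f_s=\sum_\tau\tr\tau(s)\,\Ind_{R^\inn_\phi}^{R_\phi}\tau$, by Frobenius reciprocity.
\end{proof}

Let $M$ be a standard Levi subgroup and let $\phi$ be a bounded principal series parameter for
$M$. Its component group $R^M_\phi$ for $M$ is a subgroup of $R_\phi$. We write $I_M^G$ for
normalized parabolic induction.

\begin{lem}\label{lem:1.3}
Suppose that $\rho^M\in\Irr(R^M_\phi)$ occurs in $\rho\in\Irr(R_\phi)$. Then $\rho$ is
principal if and only if $\rho^M$ is principal. For $s\in R_\phi^M$ we have
$\Theta^\pr_{\phi,s}=I_M^G(\Theta^{\pr,M}_{\phi,s})$.
\end{lem}
\begin{proof}
The group $L=(C\cap M^\vee)^\circ$ is a Levi subgroup of $C^\circ$. The fixed points of
$Z(L)^\circ$ on $\mc B^y$ form a disjoint union of copies of the Springer fibre $\mc B_L^y$ for
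$L$. By the Lefschetz formula, $H_*(\mc B^y)$ restricts to a multiple of $H_*(\mc B^y_L)$ as a
representation of $\pi_0(Z_L(y))$. This proves ``only if''.

Let $P\subset C^\circ$ be a parabolic subgroup with Levi factor $L$. The natural map
$Z_{C^\circ}(y)\times_{Z_P(y)}\mc B^y_L\to\mc B^y$ is injective. Its source has pure dimension
\[
\tfrac12\big(\dim Z_{C^\circ}(y)-\dim Z_L(y)\big)+\tfrac12\big(\dim Z_L(y)-\mathrm{rk}\,L\big)
=\dim\mc B^y .
\]
So the top homology of $\mc B^y$ contains the representation induced from the top homology of
$\mc B^y_L$. This proves ``if''. By \cite[Lemma 7.10]{Sol},
\begin{equation}\label{eq:1.3}
I_M^G\,\Theta_{\pi(\phi,\rho^M)}=\sum\nolimits_{\rho\text{ principal}}
[\rho^M,\rho|_{R^M_\phi}]\,\Theta_{\pi(\phi,\rho)}
\end{equation}
for principal $\rho^M$. Multiply by $\tr\rho^M(s)$ and sum over $\rho^M$.
\end{proof}

\section{Endoscopic transfer and Jacquet modules}
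\label{sec:2}

\subsection{Elliptic characters} \

Let $(\,,)$ be the Hermitian form on tempered virtual characters for which the irreducible ones
are orthonormal. Let $\langle\,,\rangle$ be the elliptic pairing, defined to be zero for
different central characters. Both are linear in the first variable. Let $\Ell(G)$ be the span
of Arthur's elliptic tempered characters. We use the following facts from \cite{Art1}.
\begin{itemize}
\item $\Ell(G)$ is the orthogonal complement, for $(\,,)$, of the characters induced from
tempered representations of proper Levi subgroups.
\item $\langle\,,\rangle$ is positive definite on $\Ell(G)$. This space is an orthogonal direct
sum of finite dimensional subspaces, indexed by cuspidal supports.
\item If $\pi$ is square-integrable modulo the centre, then $\Theta_\pi\in\Ell(G)$ and
$\langle\Theta,\Theta_\pi\rangle=(\Theta,\Theta_\pi)$ for all tempered $\Theta$.
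\end{itemize}
In particular, for every $t\in\Irr(T)$ there is a unique $v_t\in\Ell(G)$ with
\[
\langle\Theta,v_t\rangle=m_t(\Theta)\qquad\text{for all }\Theta\in\Ell(G).
\]

We write an endoscopic datum as $\mf e=(H,\mc H,s)$, where $\mc H\subset{}^LG$, the semisimple
element $s\in G^\vee$ centralizes $\mc H$, and $\mc H\cap G^\vee=H^\vee=Z_{G^\vee}(s)^\circ$.
An isomorphism of data is conjugation by an element of $G^\vee$ that matches the groups $\mc H$
and matches the elements $s$ modulo $Z^\vee$. The automorphism group of $\mf e$ modulo $H^\vee$
is $\Out(\mf e)$. We say that $\mf e$ has \emph{full rank} if $H$ and $G$ have the same
$F$-split rank.

For each $\mf e$ we fix a central extension $H_1$ of $H$ by an induced torus $Z_1$, and a
bounded L-embedding $\eta_1:\mc H\to{}^LH_1$. They determine a unitary character $\zeta_1$ of
$Z_1$. A \emph{parameter for} $\mf e$ is an $H^\vee$-conjugacy class of L-homomorphisms
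$\phi':\W\times SL_2(\C)\to\mc H$. We identify it with the parameter $\eta_1\circ\phi'$ for
$H_1$. As $Z_1$ is induced, this identification is injective and
$R_{\phi'}=\pi_0\big(Z_{H^\vee}(\phi')/Z(H^\vee)^{\W}\big)$. The inclusion $\mc H\subset{}^LG$
turns $\phi'$ into a parameter $\phi$ for $G$, with $s\in Z(\phi)$.

Let $\Delta$ be the Whittaker-normalized transfer factor without the term $\Delta_{IV}$
\cite{LaSh,KoSh1}. We take the variant that agrees with our normalization of the correspondence
for tori \cite[\S5]{KoSh2}. Let $\Theta'$ be a stable virtual character of $H_1$ on which $Z_1$
acts by $\zeta_1$. Its transfer is given on strongly regular elements by
\begin{equation}\label{eq:2.1}
|D_G(\gamma)|^{1/2}\,\Tr_{\mf e}(\Theta')(\gamma)=
\sum\nolimits_\delta\Delta(\delta_1,\gamma)\,|D_H(\delta)|^{1/2}\,\Theta'(\delta_1).
\end{equation}
Here $\delta$ runs through the stable classes in $H$ that are norms of $\gamma$, and
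$\delta_1\in H_1$ lifts $\delta$. Let $\Ell^\st(\mf e)\subset\Ell(H_1)$ be the space of stable
elements with $Z_1$-character $\zeta_1$. For elliptic $\mf e$ we put
\[
\iota(\mf e)=|\Out(\mf e)|^{-1}\,|Z(H^\vee)^{\W}/Z^\vee|^{-1}.
\]

\begin{thm}[Arthur]\label{thm:2.1}
Let $\mf e$ run through the isomorphism classes of elliptic endoscopic data.
\enuma{
\item An element of $\Ell(G)$ that is stable on the regular elliptic set is stable.
\item $\Tr_{\mf e}$ maps $\Ell^\st(\mf e)$ to $\Ell(G)$, is invariant under the action of
$\Out(\mf e)$, and has an adjoint $v\mapsto v^{\mf e}$. For the trivial datum this adjoint is
the orthogonal projection $p$ onto the stable elements of $\Ell(G)$.
\item $v=\sum_{\mf e}\iota(\mf e)\,\Tr_{\mf e}(v^{\mf e})$ for all $v\in\Ell(G)$.
\item The images of the various $\Tr_{\mf e}$ are orthogonal, and
\[
\langle\Tr_{\mf e}\Theta',\Tr_{\mf e}\Theta''\rangle=|Z(H^\vee)^{\W}/Z^\vee|
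\sum\nolimits_{a\in\Out(\mf e)}\langle a\Theta',\Theta''\rangle .
\]
}
\end{thm}

By \cite[Proposition 3.5]{Art2}, transfer is an isometry from the cuspidal functions on $G$ onto
the direct sum of the spaces of $\Out(\mf e)$-invariant stable cuspidal functions, weighted by
$\iota(\mf e)$. Theorem \ref{thm:2.1} is this statement in terms of pseudo-coefficients,
combined with \cite[Theorems 6.1 and 6.2]{Art2}. These results are unconditional since the proof
of the fundamental lemma, see \cite[Chapters I and XI]{MW2}. Note that $p$ preserves central
characters.

\subsection{Comparison of weights} \

Let $B_H\supset T_H$ be a Borel pair of $H$ over $F$, and let $T_1$ be the preimage of $T_H$ in
$H_1$. Let $\mc J$ be the set of admissible $F$-isomorphisms $j:T_H\to T$ that send positive
roots to positive roots. Every maximal torus of $H$ has an admissible embedding in $G$. Hence
$\mc J$ is nonempty if and only if $\mf e$ has full rank.

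Let $\mc T_H$ be the normalizer of $(B_H^\vee,T_H^\vee)$ in $\mc H$. Dually, $\mc J$ is in
bijection with the set of Borel subgroups $B_j\subset G^\vee$ that contain $B_H^\vee$ and are
normalized by $\mc T_H$. Choose $g_j\in G^\vee$ that conjugates $(B_j,T_H^\vee)$ to
$(B^\vee,T^\vee)$. Then $g_j\mc T_Hg_j^{-1}={}^LT$. For $t\in\Irr(T)$, let $t_j\in\Irr(T_1)$ be
the character with parameter $\eta_1(g_j^{-1}\hat t\,g_j)$. The map $t\mapsto t_j$ is a
bijection onto the characters of $T_1$ that extend $\zeta_1$.

The next lemma is a case of the results of \cite{Hir}. We include a proof because the
normalization matters.

\begin{lem}\label{lem:2.2}
$m_t(\Tr_{\mf e}\Theta')=\sum_{j\in\mc J}m_{t_j}(\Theta')$ for all $\Theta'\in\Ell^\st(\mf e)$,
when $\mf e$ is elliptic.
\end{lem}
\begin{proof}
Let $\gamma\in T$ be strongly regular, with $|\alpha(\gamma)|>1$ for all positive roots
$\alpha$. The centralizer of a norm of $\gamma$ is $F$-isomorphic to $T$. So it is maximally
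split in $H$, and hence conjugate to $T_H$. It follows that the elements $j^{-1}(\gamma)$ with
$j\in\mc J$ represent the stable classes of norms, each once.

We compute $\Delta(\delta_1,\gamma)$ for $\delta=j^{-1}(\gamma)$, using $j$ as the admissible
embedding. The Galois group preserves the positive roots of $T$, so all roots are asymmetric and
we may use trivial $\chi$-data. Then $\Delta_{II}=1$, and the L-embeddings of ${}^LT$ and
${}^LT_1$ are the standard ones. The maximally split torus of $G_{\mathrm{sc}}$ is induced, so
$\Delta_I=1$. We have $\Delta_{III_1}=1$ because $\gamma=j(\delta)$. The $\epsilon$-factor is
$1$ because $X^*(T)\cong X^*(T_H)$. What remains is $\Delta_{III_2}$, which by definition
compares the two L-embeddings. Thus $\Delta(\delta_1,\gamma)\,t_j(\delta_1)=t(\gamma)$ for every
$t$.

By Casselman's theorem \cite{Cas}, $|D_G(\gamma)|^{1/2}\Theta(\gamma)=\sum_tm_t(\Theta)t(\gamma)$.
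The same holds for $\delta_1\in H_1$, since $j$ preserves positivity. So \eqref{eq:2.1} becomes
\[
\sum\nolimits_tm_t(\Tr_{\mf e}\Theta')\,t(\gamma)=
\sum\nolimits_t\sum\nolimits_jm_{t_j}(\Theta')\,t(\gamma).
\]
The elements $\gamma$ are dense in an open subsemigroup that generates $T$. Now use the linear
independence of characters.
\end{proof}

\begin{lem}\label{lem:2.3}
Let $\phi'$ be a bounded parameter for $\mf e$, giving rise to $\phi$. Then
\[
(X_{\phi,t})^s\cong\bigsqcup\nolimits_{j\in\mc J}X_{\phi',t_j}\qquad\text{and}\qquad
b^\phi_t(s)=\sum\nolimits_{j\in\mc J}b^{\phi'}_{t_j}(1).
\]
The following are equivalent:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\mf e$ has full rank and $\phi'$ is a principal series parameter;
\item $\phi$ is a principal series parameter and the image of $s$ lies in $R^\inn_\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
The Borel subgroups of $G^\vee$ that contain $s$ form finitely many $H^\vee$-orbits. The map
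$B'\mapsto B'\cap H^\vee$ identifies each orbit with the flag variety of $H^\vee$. We have
$\mc H=H^\vee\lambda(\W)=H^\vee\mc T_H$. So an orbit can contain a fixed point of $\lambda(\W)$
only if it is $\mc H$-stable. That happens if and only if its member over $B_H^\vee$ is one of
the $B_j$. On such an orbit the identification is $\mc H$-equivariant, and it matches the weight
$t$ with the weight $t_j$. This gives the isomorphism. The Lefschetz formula and the vanishing
of odd homology give the formula for $b_t^\phi(s)$.

Thus (i) holds if and only if $s$ has a fixed point on $X_\phi$. By Lemma \ref{lem:1.1} that
implies (ii). Conversely, assume (ii). Modulo $Z^\vee$ we may take $s\in C^\circ$. Then
$Z_{C^\circ}(s)^\circ$ contains $\phi(SL_2(\C))$ and has $s$ in its centre. So $s$ has a fixed
point on $\mc B^{\sigma,y}$, and hence on $X_\phi$.
\end{proof}

The following bookkeeping is standard.

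\begin{lem}\label{lem:2.4}
Let $\phi$ be bounded. The isomorphism classes of pairs $(\mf e,\phi')$ that give rise to a
conjugate of $\phi$ are in bijection with the semisimple conjugacy classes in $S_\phi$. The
group $Z_{S_\phi}(s)$ is finite if and only if $\mf e$ is elliptic and $\phi'$ is discrete. In
that case
\[
|Z_{S_\phi}(s)|=|Z(H^\vee)^{\W}/Z^\vee|\;|R_{\phi'}|\;|\Out(\mf e)_{\phi'}| ,
\]
where $\Out(\mf e)_{\phi'}$ is the stabilizer of $\phi'$.
\end{lem}
\begin{proof}
The inverse map sends $s$ to $H^\vee=Z_{G^\vee}(s)^\circ$, $\mc H=H^\vee\phi(\W)$ and
$\phi'=\phi$. An element of $Z(\phi)$ that fixes $s$ modulo $Z^\vee$ is an automorphism of
$\mf e$. The other claims follow from the resulting exact sequence
\[
1\to Z_{H^\vee}(\phi')/Z^\vee\to Z_{S_\phi}(s)\to\Out(\mf e)_{\phi'}\to1 .\qedhere
\]
\end{proof}

\section{Stable characters for principal series L-parameters}
\label{sec:3}

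\begin{thm}\label{thm:3.1}
Let $\phi$ be a discrete principal series parameter. There is a unique stable
$S\Theta_\phi\in\Ell(G)$ such that
\enuma{
\item $p\,v_t=b_t(1)\,|R_\phi|^{-1}S\Theta_\phi$ whenever $\hat t$ is conjugate to
$\lambda_\phi$;
\item $m_t(S\Theta_\phi)=b_t(1)$ for all $t\in\Irr(T)$.
}
We have $\langle S\Theta_\phi,S\Theta_\phi\rangle=|R_\phi|$. Every other stable element of
$\Ell(G)$ that satisfies \textup{(b)} has a strictly larger norm. The $S\Theta_\phi$ for
non-conjugate $\phi$ are orthogonal.
\end{thm}
\begin{proof}
We use induction on the number of roots, for all quasi-split groups at once. Let $\hat t$ be
conjugate to $\lambda_\phi$ and let $t'\in\Irr(T)$ be arbitrary. The main point is the formula
\begin{equation}\label{eq:3.1}
\langle p\,v_t,v_{t'}\rangle=|R_\phi|^{-1}\,b_t(1)\,b_{t'}(1).
\end{equation}

\emph{Step 1: the full pairing.} By \eqref{eq:1.2}, the irreducible tempered characters on which
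$m_t$ is nonzero are among the square-integrable $\Theta_{\pi(\phi,\rho)}$. Proposition
\ref{prop:1.2}.a gives
\begin{equation}\label{eq:3.2}
v_t=\sum\nolimits_{\rho\text{ principal}}[\rho,b_t]\,\Theta_{\pi(\phi,\rho)} .
\end{equation}
All constituents of $b_t$ are principal, so
\begin{equation}\label{eq:3.3}
\langle v_t,v_{t'}\rangle=[b_t,b_{t'}]=\sum\nolimits_{s\in R_\phi/\text{conj}}
\frac{b_t(s)\,b_{t'}(s)}{|Z_{R_\phi}(s)|}.
\end{equation}

\emph{Step 2: the endoscopic components.} Let $\mf e$ be a nontrivial elliptic datum. Then $H_1$
has fewer roots than $G$. Let $P(\mf e)$ be the set of parameters for $\mf e$ that are
$G^\vee$-conjugate to $\phi$. They are discrete, and each $\phi'\in P(\mf e)$ determines a
conjugacy class $s_{\phi'}$ in $R_\phi=S_\phi$. Put $S\Theta_{\phi'}=0$ if $\phi'$ is not a
principal series parameter. We claim that for $j\in\mc J$
\begin{equation}\label{eq:3.4}
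p\,v_{t_j}=\sum\nolimits_{\phi'\in P(\mf e)}b^{\phi'}_{t_j}(1)\,|R_{\phi'}|^{-1}S\Theta_{\phi'}.
\end{equation}
Suppose that $\hat t_j$ is conjugate to $\lambda_{\phi'}$ for some $\phi'\in P(\mf e)$. Then
\eqref{eq:3.4} is the induction hypothesis, as the other terms vanish by \eqref{eq:1.1}.

Otherwise the right hand side is zero, and we show that $v_{t_j}=0$. If not, \eqref{eq:1.2}
provides a bounded parameter $\phi_1$ for $H_1$ with $\lambda_{\phi_1}=\hat t_j$. Both
$\hat t_j(\W)$ and the derived group of $H_1^\vee$ lie in $\eta_1(\mc H)$, so $\phi_1$ is a
parameter for $\mf e$. As a parameter for $G$ it is bounded, with infinitesimal parameter
conjugate to $\hat t$. By \eqref{eq:1.1} it belongs to $P(\mf e)$, a contradiction. This proves
\eqref{eq:3.4}.

Lemma \ref{lem:2.2} says that $v_t^{\mf e}=\sum_jp\,v_{t_j}$. With \eqref{eq:3.4} and Lemma
\ref{lem:2.3} we obtain
\begin{equation}\label{eq:3.5}
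v_t^{\mf e}=\sum\nolimits_{\phi'\in P(\mf e)}b_t(s_{\phi'})\,|R_{\phi'}|^{-1}S\Theta_{\phi'} .
\end{equation}
The same two lemmas and part (b) for $H_1$ show that
\begin{equation}\label{eq:3.6}
m_{t'}(\Tr_{\mf e}S\Theta_{\phi'})=\sum\nolimits_jb^{\phi'}_{t'_j}(1)=b_{t'}(s_{\phi'}).
\end{equation}

\emph{Step 3: the stable component.} By Theorem \ref{thm:2.1}.c, \eqref{eq:3.5} and
\eqref{eq:3.6},
\[
\langle v_t,v_{t'}\rangle-\langle p\,v_t,v_{t'}\rangle=\sum_{\mf e\text{ nontrivial}}\
\sum_{\phi'\in P(\mf e)}\frac{\iota(\mf e)}{|R_{\phi'}|}\,b_t(s_{\phi'})\,b_{t'}(s_{\phi'}).
\]
By Lemma \ref{lem:2.4}, the $\Out(\mf e)$-orbits in the sets $P(\mf e)$ correspond bijectively
to the nontrivial conjugacy classes in $R_\phi$. The orbit of $\phi'$ has total weight
\begin{equation}\label{eq:3.7}
\frac{|\Out(\mf e)|}{|\Out(\mf e)_{\phi'}|}\cdot\frac{\iota(\mf e)}{|R_{\phi'}|}=
\frac1{|Z_{R_\phi}(s_{\phi'})|}.
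\end{equation}
So the double sum is the sum of the terms with $s\neq1$ in \eqref{eq:3.3}. This proves
\eqref{eq:3.1}. For a torus there are no nontrivial data, so the induction starts.

\emph{Step 4: conclusion.} As $X_\phi$ is nonempty, there is a $t_0$ with $b_{t_0}(1)>0$. We
define $S\Theta_\phi=|R_\phi|\,b_{t_0}(1)^{-1}p\,v_{t_0}$, as (a) demands. Then (b) is
\eqref{eq:3.1}. Since $p$ is an orthogonal projection, \eqref{eq:3.1} also shows that
$p\,v_t-b_t(1)b_{t_0}(1)^{-1}p\,v_{t_0}$ has norm zero. This is (a). For every stable
$\Theta\in\Ell(G)$ we have
\[
\langle\Theta,S\Theta_\phi\rangle=|R_\phi|\,b_{t_0}(1)^{-1}m_{t_0}(\Theta).
\]
Together with (b) and \eqref{eq:1.1}, this yields the norm, the minimality and the
orthogonality.
\end{proof}

\begin{rem}
Take $G$ of type $G_2$, with $\phi$ trivial on $\W$ and subregular on $SL_2(\C)$. Then
$R_\phi\cong S_3$. The character $\sum_tb_t$ is the sum of three trivial representations and the
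reflection representation, with values $5,3,2$. So $v=\sum_tv_t$ has
$\langle v,v\rangle=10$. The endoscopic groups $SO_4$ and $PGL_3$ contribute $9/2$ and $4/3$.
That leaves $25/6=5^2/|R_\phi|$ for the stable part.
\end{rem}

The characterization by (b) and minimality involves neither Hecke algebras nor a Whittaker
datum. It shows that $\phi\mapsto S\Theta_\phi$ is compatible with three operations:
$F$-isomorphisms of groups, twists by unitary characters, and inflation along central extensions
by induced tori.

Now let $\phi$ be any bounded principal series parameter. Let $M$ be cut out by a maximal torus
of $Z(\phi)$, so that $\phi$ is discrete for $M$. We define
\[
S\Theta_\phi=I_M^G(S\Theta^M_\phi).
\]
This is stable and tempered. It is well defined because the pair $(M,\phi)$ is unique up to
conjugacy.

\begin{prop}\label{prop:3.3}
Let $\mf e$ be elliptic of full rank, and let $\phi'$ be a discrete principal series parameter
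for $\mf e$. Then $\Theta_{\phi,s}:=\Tr_{\mf e}(S\Theta_{\phi'})\in\Ell(G)$ depends only on the
conjugacy class of the pair $(\phi,s)$, with $s$ taken in $S_\phi$. It satisfies
\[
m_t(\Theta_{\phi,s})=b_t(s)\quad\text{for all }t,\qquad
\langle\Theta_{\phi,s},\Theta_{\phi,s}\rangle=|Z_{S_\phi}(s)| .
\]
Non-conjugate pairs give orthogonal virtual characters.
\end{prop}
\begin{proof}
The formula for $m_t$ follows as in \eqref{eq:3.6}. It is nonzero for some $t$, by Lemma
\ref{lem:2.3}.

An isomorphism of endoscopic data, or a change of $(H_1,\eta_1)$, acts on stable characters by a
composition of the three operations above and a scalar. The twisting character is the one
attached to the cocycle that compares the two L-embeddings, see \cite[\S4.4]{LaSh} and
\cite[I.2.5--2.6]{MW2}. This action commutes with transfer. So it sends $S\Theta_{\phi'}$ to a
multiple of $S\Theta_{\phi''}$, where $\phi''$ is the transported parameter. The formula for
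$m_t$ shows that the multiple is $1$.

This proves the first claim, and it shows that $a\,S\Theta_{\phi'}=S\Theta_{a\phi'}$ for
$a\in\Out(\mf e)$. Theorems \ref{thm:2.1}.d and \ref{thm:3.1} now give the orthogonality, and
\[
\langle\Theta_{\phi,s},\Theta_{\phi,s}\rangle=
|Z(H^\vee)^{\W}/Z^\vee|\;|\Out(\mf e)_{\phi'}|\;|R_{\phi'}| .
\]
By Lemma \ref{lem:2.4} this equals $|Z_{S_\phi}(s)|$.
\end{proof}

\section{Character identities}
\label{sec:4}

In Proposition \ref{prop:3.3} the parameter $\phi$ need not be discrete. We first compute the
elliptic pairings that are needed in that generality.

Suppose that $s\in S_\phi$ is semisimple and $Z_{S_\phi}(s)$ is finite. Then $S_\phi^\circ$ is a
torus \cite[\S10]{Ste}. For $r\in R_\phi$ we put $d(r)=\det(1-r\,|\,\Lie(S_\phi))$. The
endomorphism $1-s$ of $S_\phi^\circ$ is an isogeny of degree $d(s)>0$. Hence $Z_{S_\phi}(s)$
surjects onto $Z_{R_\phi}(s)$, and
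\begin{equation}\label{eq:4.1}
|Z_{S_\phi}(s)|=d(s)\,|Z_{R_\phi}(s)|=d(s)\sum\nolimits_{\rho\in\Irr(R_\phi)}|\tr\rho(s)|^2 .
\end{equation}

\begin{lem}\label{lem:4.1}
Let $\phi$ be a bounded principal series parameter. Let $s\in S_\phi$ be semisimple, with finite
centralizer and with image in $R^\inn_\phi$. Then $x=\Theta^\pr_{\phi,s}$ lies in $\Ell(G)$, and
$\langle\Theta,x\rangle=d(s)\,(\Theta,x)$ for all tempered $\Theta$.
\end{lem}
\begin{proof}
For discrete $\phi$ this is clear, and only that case is needed for Theorem \ref{thm:A}. In
general, let $\pi^M$ be an irreducible tempered representation of a proper standard Levi
subgroup $M$, such that $I_M^G\pi^M$ contains some $\pi(\phi,\rho)$. By \eqref{eq:1.1} we may
assume that $\pi^M=\pi(\phi,\rho^M)$. By \eqref{eq:1.3} and Lemma \ref{lem:1.3},
$(I_M^G\Theta_{\pi^M},x)$ is the value at $s$ of the character of
$\Ind_{R^M_\phi}^{R_\phi}\rho^M$. This value is zero. Indeed $d(s)\neq0$, whereas $R^M_\phi$
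fixes the nonzero image of $\Lie(Z(M^\vee)^{\W})$ in $\Lie(S_\phi)$. Thus $x\in\Ell(G)$.

Both pairings vanish for different cuspidal supports. So it remains to show that
$\langle\Theta_{\pi(\phi,\rho)},x\rangle=d(s)\tr\rho(s)$ for principal $\rho$. Put
$\mf z=\Lie(Z^\vee)$. Arthur's formula for the elliptic pairing \cite[Corollary 6.3]{Art1} and
the formula for extensions between tempered representations \cite[Theorem 5.2]{OpSo} are both
in terms of R-groups. Comparing them gives
\[
\langle\Theta_\pi,\Theta_{\pi'}\rangle=\Big((1+z)^{-\dim\mf z}\sum\nolimits_n
\dim\Ext^n_G(\pi,\pi')\,z^n\Big)\Big|_{z=-1}
\]
for irreducible tempered $\pi,\pi'$. The passage from $G$ to $\mh H$ is a Morita equivalence
after completion at the central character, so it preserves these Ext-groups. We can write
$\mh H=\mh H'\otimes\mc O(\mf z)$. By the K\"unneth formula, the elliptic pairing is the
Euler--Poincar\'e pairing $EP$ over $\mh H'$.

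By Proposition \ref{prop:1.2}.b, $x$ corresponds to
$\sum_\tau\tr\tau(s)\,\Ind_{\mh H^\circ}^{\mh H}V^\circ_\tau$, where $\tau$ runs through the
representations of Springer type. The summand of $V_\rho|_{\mh H^\circ}$ with the central
character of $V^\circ$ is $\Hom_{R^\inn_\phi}(\rho,V^\circ)$. By Frobenius reciprocity it
suffices to know $EP(V^\circ_\tau,V^\circ_{\tau'})$ over $\mh H'\cap\mh H^\circ$.

The element $s$ centralizes $Z(C^\circ)^\circ\subset Z(\phi)$, so $\Lie(C)/\mf z$ is semisimple.
The Koszul resolution identifies $EP$ with the elliptic pairing of the underlying
representations of the Weyl group of $C^\circ$ \cite{Cha}. Up to the sign character, these are
the Springer representations $\Hom(\tau,H_*(\mc B^y))$. Reeder \cite[\S3.4]{Ree} proved that
their elliptic pairing equals the elliptic pairing for $\pi_0(Z_{C^\circ}(y))$, acting on a
Cartan subalgebra of the reductive centralizer of $y$. Here that subalgebra is $\Lie(S_\phi)$,
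so $EP(V^\circ_\tau,V^\circ_{\tau'})=[\tau,d\cdot\tr\tau']$. We obtain
\begin{equation}\label{eq:4.2}
\langle\Theta_{\pi(\phi,\rho)},x\rangle=\sum\nolimits_{\tau\text{ of Springer type}}
\tr\tau(s)\,\big[\tau,(d\cdot\tr\rho)|_{R^\inn_\phi}\big].
\end{equation}
Let $M$ be cut out by $Z(\phi)^\circ$. Then $R^M_\phi$ acts trivially on $\Lie(S_\phi)$. Applying
Lemma \ref{lem:1.3} in both directions, we see that all constituents of
$\bigwedge^n\Lie(S_\phi)\otimes\rho$ are principal. Hence $(d\cdot\tr\rho)|_{R^\inn_\phi}$ is a
combination of characters of Springer type, and \eqref{eq:4.2} equals $d(s)\tr\rho(s)$.
\end{proof}

\begin{thm}\label{thm:4.2}
Let $\mf e$ be an endoscopic datum of full rank. Let $\phi'$ be a bounded principal series
parameter for $\mf e$, giving rise to $\phi$. Put
$E=\Tr_{\mf e}(S\Theta_{\phi'})-\Theta^\pr_{\phi,s}$.
\enuma{
\item $J(E)=0$.
\item If $\mf e$ is elliptic and $\phi'$ is discrete, then $E\in\Ell(G)$ and
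\[
\langle E,E\rangle=d(s)\sum\nolimits_{\rho\text{ not principal}}|\tr\rho(s)|^2 .
\]
\item If $\phi$ is purely principal, then $E=0$.
}
\end{thm}
\begin{proof}
First assume that $\mf e$ is elliptic and $\phi'$ is discrete. By Lemmas \ref{lem:2.3} and
\ref{lem:2.4}, Lemma \ref{lem:4.1} applies to $x=\Theta^\pr_{\phi,s}$. Hence $E\in\Ell(G)$. By
Propositions \ref{prop:1.2}.a and \ref{prop:3.3}, $m_t(E)=0$ for all $t$. This is (a).

By Proposition \ref{prop:1.2}.b we can write $f_s=\sum_tc_tb_t$, where $\hat t$ runs through
conjugates of $\lambda_\phi$. For tempered $\Theta$, \eqref{eq:1.2} and Proposition
\ref{prop:1.2}.a give
\begin{equation}\label{eq:4.3}
\sum\nolimits_tc_t\,m_t(\Theta)=\sum\nolimits_{\rho\text{ principal}}
[f_s,\rho]\,(\Theta,\Theta_{\pi(\phi,\rho)})=(\Theta,x).
\end{equation}
Therefore $\langle E,x\rangle=d(s)(E,x)=0$. With Proposition \ref{prop:3.3} we find
\[
\langle E,E\rangle=\langle\Theta_{\phi,s},\Theta_{\phi,s}\rangle-\langle x,x\rangle
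=|Z_{S_\phi}(s)|-d(s)\sum\nolimits_{\rho\text{ principal}}|\tr\rho(s)|^2 .
\]
Now (b) follows from \eqref{eq:4.1}. Part (c) follows because the elliptic pairing is positive
definite on $\Ell(G)$.

In general, let $D$ be a maximal torus of $Z_{H^\vee}(\phi')$. It cuts out Levi subgroups
$M\subset G$ and $M_H\subset H$. Then $\mf e_M=(M_H,Z_{\mc H}(D),s)$ is an elliptic datum of full
rank for $M$, and $\phi'$ is a discrete principal series parameter for $\mf e_M$. Transfer
commutes with parabolic induction \cite[I.3]{MW2}. By the definition of $S\Theta_{\phi'}$ and
Lemma \ref{lem:1.3}, $E=I_M^G(E^M)$, where $E^M$ is the analogous difference for $M$. The
geometric lemma gives (a). If $\phi$ is purely principal for $G$, then it is so for $M$ by Lemma
\ref{lem:1.3}. This gives (c).
\end{proof}

Theorem \ref{thm:C} follows, since $d(s)=1$ for discrete $\phi$. The case of the trivial datum
completes the proof of Theorem \ref{thm:B}.

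\begin{thm}\label{thm:4.3}
Let $\phi$ be a bounded principal series parameter. Then $\Theta^\pr_{\phi,1}$ is stable if and
only if $\phi$ is purely principal.
\end{thm}
\begin{proof}
If $\phi$ is purely principal, then $\Theta^\pr_{\phi,1}=S\Theta_\phi$ by Theorem
\ref{thm:4.2}.c, and this is stable.

For the converse, choose $M$ such that $\phi$ is a discrete principal series parameter for $M$.
We work in $\Ell(M)$ and put
\[
x_\phi=\Theta^{\pr,M}_{\phi,1},\qquad
\kappa=|R^M_\phi|^{-1}\sum\nolimits_{\rho^M\text{ principal}}\dim(\rho^M)^2 .
\]
Write $f_1=\sum_tc_tb_t$ as before. Then $x_\phi=\sum_tc_tv_t$ by \eqref{eq:3.2}, so
$p\,x_\phi=\kappa\,S\Theta^M_\phi$ by Theorem \ref{thm:3.1}.a. Thus
\[
\langle x_\phi,x_\phi\rangle=\kappa\,|R_\phi^M|,\qquad
\langle p\,x_\phi,p\,x_\phi\rangle=\kappa^2\,|R^M_\phi| .
\]
Moreover $x_\phi$ is the only element in the span of the $v_t$ with $m_t(x_\phi)=b_t(1)$ for all
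$t$. Hence $w\cdot x_\phi=x_{w\phi}$ for $w\in N_G(M)/M$.

Suppose that $\Theta^\pr_{\phi,1}=I_M^G(x_\phi)$ is stable. On the $G$-regular elliptic elements
of $M$, its character equals $X=\sum_wx_{w\phi}$ up to the stable factor $|D_M/D_G|^{1/2}$. By
Theorem \ref{thm:2.1}.a, $X=pX$. The $x_\psi$ for non-conjugate $\psi$ are orthogonal, and so
are the $p\,x_\psi$. Comparing the norms of $X$ and $pX$, we find $\kappa=\kappa^2$. As
$\kappa>0$, $\phi$ is purely principal for $M$. By Lemma \ref{lem:1.3} it is purely principal
for $G$.
\end{proof}

Finally we turn to parameters with $R^\inn_\phi=R_\phi$, which need not be purely principal. By
Lemma \ref{lem:2.3}, every semisimple $s\in S_\phi$ then comes from a pair $(\mf e,\phi')$ as in
Theorem \ref{thm:4.2}. We write $\Theta_{\phi,s}=\Tr_{\mf e}(S\Theta_{\phi'})$.

\begin{cor}\label{cor:4.4}
Let $\phi$ be a bounded principal series parameter with $R^\inn_\phi=R_\phi$.
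\enuma{
\item For principal $\rho$, the multiplicity of $\Theta_{\pi(\phi,\rho)}$ in $\Theta_{\phi,s}$
is $\tr\rho(s)$. In particular $\rho$ is determined by $\pi(\phi,\rho)$ and endoscopic transfer.
\item Suppose that $\phi$ is discrete. The virtual characters
\[
\Theta_{\phi,\rho}=|R_\phi|^{-1}\sum\nolimits_{s\in R_\phi}\overline{\tr\rho(s)}\,
\Theta_{\phi,s},\qquad\rho\in\Irr(R_\phi),
\]
are orthonormal. If $\rho$ is principal, then $\Theta_{\phi,\rho}=\Theta_{\pi(\phi,\rho)}$.
Otherwise $J(\Theta_{\phi,\rho})=0$.
}
\end{cor}
\begin{proof}
(a) By Proposition \ref{prop:1.2}.b we can write $\tr\rho=\sum_tc_tb_t$. As in \eqref{eq:4.3},
$(\Theta,\Theta_{\pi(\phi,\rho)})=\sum_tc_tm_t(\Theta)$ for tempered $\Theta$. By Theorem
\ref{thm:4.2}.a, for $\Theta=\Theta_{\phi,s}$ this equals $\sum_tc_tb_t(s)=\tr\rho(s)$.

(b) Orthonormality follows from Proposition \ref{prop:3.3}. That proposition also gives
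$m_t(\Theta_{\phi,\rho})=[b_t,\rho]$, which is zero unless $\rho$ is principal. For principal
$\rho$, part (a) shows that $\langle\Theta_{\phi,\rho},\Theta_{\pi(\phi,\rho)}\rangle=1$. Both
vectors have norm one, so they are equal.
\end{proof}

\end{document}
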